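\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\oo}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\w}{\varpi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Test vectors for local periods of non-generic representations}
\author{Claude}
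\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field and $E$ a quadratic extension of $F$. Anandavardhanan and Matringe showed that the $GL(n,F)$-invariant linear form on a distinguished generic representation of $GL(n,E)$ is non-zero on the essential vector. We remove the genericity hypothesis. For every irreducible distinguished representation, unitary or not, the newform of Atobe, Kondo and Yasuda is a test vector, and its period is an explicit product of Asai $L$-values and zeta values. Along the way we show that the shifted highest derivative of an irreducible distinguished representation is always distinguished, and we compute the newform of any irreducible representation on the mirabolic subgroup. The functional equation of the local period also extends to all irreducible distinguished representations.
\end{abstract}

\maketitle

\section{Introduction}

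An irreducible smooth representation $\pi$ of a $p$-adic group $G$ is \textit{distinguished} with respect to a closed subgroup $H$ when $\Hom_H(\pi,1)\neq 0$. If this space is a line, one would like to name a \textit{test vector}, that is, a vector on which the invariant form does not vanish, and to compute the value of the form there. Such values are the local factors in explicit formulas for periods of automorphic forms.

We consider the pair $(G_n(E),G_n(F))$, where $G_n=GL_n$ and $E/F$ is any quadratic extension of non-archimedean local fields of characteristic zero. Multiplicity one holds for this pair by Flicker \cite{fli91}. Let $N_n$ and $P_n$ be the upper unitriangular and the mirabolic subgroups of $G_n$, and fix a character $\psi$ of $E$ of conductor zero and trivial on $F$. When $\pi$ is distinguished and generic, the invariant form is the integral $\ell$ of Whittaker functions over $N_n(F)\backslash P_n(F)$, defined by analytic continuation if necessary. Anandavardhanan and Matringe \cite[Theorem 1.1]{am17} proved that the essential vector $W^0_\pi$ of \cite{jps81} satisfies
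\begin{equation}\label{eq-am}
\ell(W_\pi^0)=
\begin{cases}
L(1,\pi_u,As) &\text{for ramified $\pi$,}\\
L(1,\pi,As)/\zeta_F(n) &\text{for unramified $\pi$.}
\end{cases}
\end{equation}
Here $\pi_u$ is the unramified standard module with the same $L$-factor as $\pi$, and $\zeta_F$ is the local zeta factor of $F$. Jo \cite{jo} obtained such formulas for several other periods, and Humphries and Jo \cite{hj} treated archimedean fields. These results all concern generic representations, and their proofs take place in the Whittaker model.

Many distinguished representations are not generic; see the classifications of Matringe \cite{mat14} for unitary representations and of Gurevich \cite{gur15} for ladder representations. On the other hand, Atobe, Kondo and Yasuda \cite{aky22} have attached a newform to every irreducible representation of $G_n(E)$. Our aim is to prove that it is always a test vector, and to extend \eqref{eq-am} to every irreducible distinguished representation. We use no classification of distinguished representations.

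Let $\pi$ be an irreducible representation of $G_n(E)$, $n\geq 1$. Let $\pi^{(k)}$ be its highest Bernstein-Zelevinsky derivative, and put
\[m=n-k,\qquad \nu=|\det|_E,\qquad \pi^-=\nu^{1/2}\pi^{(k)}.\]
The representation $\pi^-$ of $G_m(E)$ is irreducible \cite[Theorem 8.1]{zel80}. Setting $\pi_0=\pi$ and $\pi_{i+1}=\pi_i^-$, we get representations $\pi_i$ of $G_{n_i}(E)$ with $n=n_0>n_1>\dots>n_t=0$. Let $\pr_\pi:\pi\to\pi^-$ be the quotient map. The linear form
\[\Wh_\pi=\pr_{\pi_{t-1}}\circ\dots\circ\pr_{\pi_0}\]
is Zelevinsky's degenerate Whittaker functional. The part of the Whittaker functions will be played by the $\pi^-$-valued functions $W_v(g)=\pr_\pi(\pi(g)v)$. They are equivariant on the left under the group $S$ of matrices $\left(\begin{smallmatrix} g&*\\0&u\end{smallmatrix}\right)$ with $g\in G_m(E)$ and $u\in N_k(E)$.

Write $f(\pi)$ for the conductor of $\pi$ and put $a_i=f(\pi_i)-f(\pi_{i+1})$. Let $r$ be the number of ramified representations among $\pi_0,\dots,\pi_{t-1}$, and let
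\[K(\pi)=\{g\in G_n(\oo_E) \mid \text{row $n_i$ of $g-1$ is zero modulo $\p_E^{a_i}$ for } 0\leq i<t\}.\]
Up to conjugation by a permutation matrix, which has no effect on periods, this is the group introduced in \cite{aky22}. It fixes a unique line in $\pi$, whose non-zero vectors are the \textit{newforms}. We show in Theorem \ref{formula} that $\Wh_\pi$ does not vanish on this line, and we let $v_\pi$ be the newform with $\Wh_\pi(v_\pi)=1$. We also show there that
\begin{equation}\label{eq-piu}
L(s,\pi_u)=\frac{L(s,\pi)}{L(s-\frac12,\pi^-)}
\end{equation}
for a unique unramified standard module $\pi_u$. Proposition \ref{parameters} reads $\pi_u$ off the multisegment of $\pi$.

Now suppose that $\pi$ is distinguished. By Theorem \ref{derivative} below, $\pi^-$ is distinguished too, and we can normalize the invariant form by induction on $n$, starting from the identity map of $\C$ for $n=0$. Namely, there is a unique $G_n(F)$-invariant form $\ell_\pi$ on $\pi$ such that
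\begin{equation}\label{eq-period}
\ell_\pi(v)=\int_{G_{n-1}(\oo_F)}\int_{N_{k-1}(F)\backslash G_{k-1}(F)}
\ell_{\pi^-}\bigl(W_v(\diag(I_m,h,1)\kappa)\bigr)\,|\det h|_F^{m}\,dh\,d\kappa
\end{equation}
whenever $W_v|_{P_n(E)}$ has compact support modulo $S$. We call $\ell_\pi$ the \textit{local period}. For generic $\pi$ it is the form $\ell$ above.

\begin{theorem}\label{1}
Let $\pi$ be any irreducible representation of $G_n(E)$ distinguished with respect to $G_n(F)$. Then the newform of $\pi$ is a test vector for the $G_n(F)$-invariant linear form. More precisely, each $L(s,(\pi_i)_u,As)$ is holomorphic at $s=1$, and
\[\ell_\pi(v_\pi)=\prod_{i=0}^{r-1}\zeta_F(n-i)\ \prod_{i=0}^{t-1}\frac{L(1,(\pi_i)_u,As)}{\zeta_F(n_i)}\neq 0.\]
\end{theorem}

\begin{remark}
Generic representations are those with $t=1$. For them $r$ is $1$ or $0$ according as $\pi$ is ramified or not, and we recover the two cases of \eqref{eq-am}.
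\end{remark}

\begin{remark}
Let $\tau$ be a ramified distinguished tempered representation of $G_k(E)$. The Speh representation $\pi$, that is, the Langlands quotient of $\nu^{(t-1)/2}\tau\times\dots\times\nu^{(1-t)/2}\tau$, is distinguished \cite{mat14}. Here $r=t$ and $(\pi_i)_u=\nu^{(t-i-1)/2}\tau_u$, so that
\[\ell_\pi(v_\pi)=\prod_{j=1}^t \frac{\zeta_F(kt+1-j)}{\zeta_F(kj)}\,L(j,\tau_u,As).\]
\end{remark}

The second theorem of \cite{am17} compares the local period of $\pi$ with that of $\widetilde\pi:g\mapsto\pi({}^tg^{-1})$. To state it in general, let $w=\diag(I_m,w_k)$, where $w_k$ is the anti-diagonal permutation matrix, and put
\[Y=\left\{\begin{pmatrix} I_m&0&0\\ *&I_{k-1}&0\\ 0&0&1\end{pmatrix}\right\},\qquad
\widetilde W_v(g)=\int_{Y(E)}W_v(y\,w\,{}^tg^{-1})\,dy.\]
We shall see that the integrand has compact support, and that the $\widetilde W_v$ are for $(\widetilde\pi,\psi^{-1})$ what the $W_v$ are for $(\pi,\psi)$. Hence \eqref{eq-period}, with $\widetilde W_v$ in place of $W_v$, determines a second $G_n(F)$-invariant form $\ell'_\pi$ on the space of $\pi$.

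\begin{theorem}\label{2}
For every irreducible representation $\pi$ of $G_n(E)$ distinguished with respect to $G_n(F)$, we have $\ell'_\pi=\ell_\pi$.
\end{theorem}

For generic $\pi$ the group $Y$ is trivial, and this is \cite[Theorem 1.2]{am17}. The proof given there uses the root numbers of distinguished representations, which we do not need.

The proof of Theorem \ref{1} has three parts. The first, in Section \ref{sec-new}, is a formula for the newform on the mirabolic subgroup, extending that of Matringe and Miyauchi \cite{mat13,miy14}. The second, in Section \ref{sec-dist}, is that the invariant form never vanishes on the bottom piece of the Bernstein-Zelevinsky filtration. That \textit{some} shifted derivative of a distinguished representation is distinguished goes back to \cite{fli93,kab04}, and for unitary $\pi$ the distinction of $\pi^-$ is due to Matringe \cite{mat14}. For general $\pi$ we compare the Fourier coefficients of the invariant form along columns and along rows, and then apply Chan's theorem on left and right derivatives \cite{cha21}. The same comparison gives Theorem \ref{2}. The newform usually lies outside the bottom piece, and the third part, in Section \ref{sec-test}, shows that a regularization of \eqref{eq-period} still computes its period.

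\section{Preliminaries}\label{prelim}

All representations are smooth and complex. The symbols $\oo_F$, $\p_F$, $\w_F$, $q_F$ stand for the ring of integers of $F$, its maximal ideal, a uniformizer and the order of the residue field, and likewise for $E$. We put $\zeta_F(s)=(1-q_F^{-s})^{-1}$ and $\nu_F=|\det|_F$, so that $\nu=\nu_F^2$ on $G_n(F)$. The Galois involution is $\sigma$. For $j\leq n$ we embed $G_j$ in the upper left corner of $G_n$. The unipotent radical $U_j$ of $P_j$ is identified with the space of columns of length $j-1$. We write $\delta_j$ for the modulus character of the upper triangular Borel subgroup of $G_j(E)$, and $\w^\mu=\diag(\w^{\mu_1},\dots,\w^{\mu_j})$. If $\pi$ is irreducible, then $\widetilde\pi$ is its contragredient.

A character $\psi$ as in the introduction exists by \cite[Lemma 4.2]{am17}. On $N_j(E)$ we put $\psi(u)=\psi(\sum u_{i,i+1})$. We identify the $F$-line $F\backslash E$ with $F$ in such a way that the image of $\oo_E$ is $\oo_F$. Then $\psi$ becomes a character of $F$ of conductor zero. The groups $\oo_E$, $\oo_F$ and $G_j(\oo_F)$ have volume one. Unipotent groups carry the product measure of their entries, and quotients carry quotient measures. In particular, the volume of the image of $\w_F^a\oo_E$ in $F\backslash E$ is $\vol(\w_F^a\oo_E)^{1/2}$.

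We use the exact functors $\Phi^\pm$, $\Psi^\pm$ of \cite[\S 3]{bz77}. For a representation $\Pi$ of $P_n(E)$,
\[\Psi^-\Pi=\nu^{-1/2}\Pi_{U_n(E)},\qquad \Phi^-\Pi=\nu^{-1/2}\Pi_{U_n(E),\psi},\qquad \Pi^{(j)}=\Psi^-(\Phi^-)^{j-1}\Pi.\]
The subrepresentations $\Pi_{\geq j}=(\Phi^+)^{j-1}(\Phi^-)^{j-1}\Pi$ form a decreasing filtration of $\Pi$. The space $\Pi_{\geq 2}$ is spanned by the vectors $\Pi(u)v-v$ with $u\in U_n(E)$, and for $j\geq 2$ the image of $\Pi_{\geq j}$ in $\Phi^-\Pi$ is $(\Phi^-\Pi)_{\geq j-1}$. The derivatives of a representation of $G_n(E)$ of finite length have finite length, and up to isomorphism they do not depend on $\psi$.

Let $\pi$ be irreducible, with $k$ and $m$ as in the introduction. We call $k$ the \textit{level} of $\pi$. The functions $W=W_v$ satisfy
\begin{equation}\label{eq-equiv}
W\left(\begin{pmatrix} g&*\\0&u\end{pmatrix}x\right)=\nu(g)^{\frac{k-1}{2}}\psi(u)\,\pi^-(g)W(x),\qquad g\in G_m(E),\ u\in N_k(E).
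\end{equation}
Let $\I$ be the space of all smooth functions $P_n(E)\to\pi^-$ satisfying \eqref{eq-equiv}, and $\I_c$ the subspace of those with compact support modulo $S$.

\begin{proposition}[Zelevinsky]\label{kirillov}
The map $v\mapsto W_v|_{P_n(E)}$ embeds $\pi$ in $\I$, and it takes $\pi_{\geq k}$ onto $\I_c$.
\end{proposition}

Indeed, the kernel has zero $k$-th derivative, whereas every non-zero $P_n(E)$-submodule of $\pi$ has non-zero $k$-th derivative \cite[Corollary 6.8]{zel80}. The second assertion follows from \cite[Proposition 3.2]{bz77}.

We shall also need the asymmetry of left and right derivatives \cite[Theorem 1.5]{cha21}.

\begin{theorem}[Chan]\label{chan}
Let $\pi$ be irreducible of level $k$, and let $1\leq j<k$. Then $\nu^{1/2}\pi^{(j)}$ and $\bigl(\nu^{1/2}(\widetilde\pi)^{(j)}\bigr)^{\sim}$ have no irreducible quotient in common.
\end{theorem}

\section{Asai integrals}\label{sec-asai}

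Let $\chi_1,\dots,\chi_d$ be unramified characters of $E^\times$, with $d\geq 0$, and put $\gamma_i=\chi_i(\w_E)$. Their normalized parabolic induction, taken in order of decreasing real parts, is an \textit{unramified standard module} $\tau$. Its $L$-factors are $L(s,\tau)=\prod_i(1-\gamma_iq_E^{-s})^{-1}$ and
\[L(s,\tau,As)=\prod_i L(s,\chi_i|_{F^\times})\prod_{i<j}L(s,\chi_i\chi_j).\]
The latter is holomorphic at $s=1$ as soon as
\begin{equation}\label{eq-regular}
\chi_i\chi_j\neq\nu^{-1}\quad\text{for all $i$ and $j$, equal or not.}
\end{equation}
To see this, note that $\chi_i|_{F^\times}=\nu_F^{-1}$ would give $\chi_i(x)^2=\chi_i(x\sigma(x))=\nu(x)^{-1}$.

Let $k\geq\max(d,1)$. We denote by $\xi_\tau$ the function on $P_k(E)$ which is $(N_k(E),\psi)$-equivariant on the left, $P_k(\oo_E)$-invariant on the right, and satisfies
\[\xi_\tau(\w_E^\mu)=\delta_k^{1/2}(\w_E^\mu)\,s_\mu(\gamma_1,\dots,\gamma_d)\]
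for partitions $\mu$ with at most $k-1$ parts. Here $s_\mu$ is the Schur polynomial, which is zero if $\mu$ has more than $d$ parts. For $d=k$, Shintani's formula \cite{shi76} says that $\xi_\tau$ is the restriction of the spherical Whittaker function of $\tau$.

Assume \eqref{eq-regular}, and choose unramified characters $\chi_{d+1},\dots,\chi_k$ so that \eqref{eq-regular} still holds for $\chi_1,\dots,\chi_k$. Let $\rho$ be the corresponding standard module of $G_k(E)$, and let $\Sigma$ be the space of restrictions to $P_k(E)$ of its $\psi$-Whittaker functions. It is a quotient of $\rho|_{P_k(E)}$, and $\Sigma_{\geq k}=\ind_{N_k(E)}^{P_k(E)}\psi$. For $\xi\in\Sigma$, Flicker's integral
\[I(s,\xi)=\int_{N_{k-1}(F)\backslash G_{k-1}(F)}\xi(h)\nu_F(h)^{s-1}\,dh\]
converges for $\mathrm{Re}(s)$ large and belongs to $L(s,\rho,As)\,\C[q_F^{\pm s}]$. This is due to Matringe; see \cite[Lemma 3.2 and Theorem 3.3]{am17}. Therefore
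\[\beta(\xi)=I(1,\xi)\]
is a well-defined $P_k(F)$-invariant linear form on $\Sigma$.

\begin{lemma}\label{asai}
Under the assumption \eqref{eq-regular}, the function $\xi_\tau$ belongs to $\Sigma$. If $d<k$, then $\beta(\xi_\tau)=L(1,\tau,As)$. If $d=k$, then
\[\beta(\xi_\tau)=\bigl(1-(\chi_1\cdots\chi_k)(\w_F)q_F^{-k}\bigr)L(1,\tau,As).\]
\end{lemma}

\begin{proof}
For the first assertion we follow the method of \cite{jps81}. A right $G_{k-1}(\oo_E)$-invariant Whittaker function $\xi$ on $P_k(E)$ is determined by the formal series
\[\sum_\mu\delta_k^{-1/2}(\w_E^\mu)\,\xi(\w_E^\mu)\,s_\mu(x_1,\dots,x_{k-1}),\]
where $\mu$ runs over the dominant weights of $G_{k-1}$. By Shintani's formula and the Satake isomorphism, the spherical Hecke algebra of $G_{k-1}(E)$ acts on these series through multiplication by the symmetric Laurent polynomials, all of which occur. By Cauchy's identity the series of $\xi_\tau$ is $\prod_{i\leq d}\prod_j(1-\gamma_ix_j)^{-1}$. This is a symmetric polynomial times the series of $\xi_\rho\in\Sigma$, so $\xi_\tau\in\Sigma$.

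The value is the one computed in \cite[\S 6]{am17}; we recall the calculation. If $e$ is the ramification index of $E/F$, the Iwasawa decomposition gives
\[I(s,\xi_\tau)=\sum_\mu s_{e\mu}(\gamma_1,\dots,\gamma_d)\,q_F^{-s|\mu|},\]
the sum being over partitions with at most $k-1$ parts. The same sum over all partitions is $L(s,\tau,As)$, by the identities \cite[I.5, Examples 4 and 5]{mac95}
\[\sum_\mu s_\mu(x)=\prod_i\frac1{1-x_i}\prod_{i<j}\frac1{1-x_ix_j},\qquad \sum_\mu s_{2\mu}(x)=\prod_{i\leq j}\frac1{1-x_ix_j}.\]
The two sums agree if $d<k$. If $d=k$, imposing $\mu_k=0$ multiplies the full sum by $1-(\gamma_1\cdots\gamma_k)^eq_F^{-ks}$.
\end{proof}

\section{The newform of an irreducible representation}\label{sec-new}

In this section $\pi$ is any irreducible representation of $G_n(E)$. We write $\oo$, $\p$, $\w$, $q$ for $\oo_E$, $\p_E$, $\w_E$, $q_E$, and we put $X=q^{-s}$.

\subsection{Hecke eigenvalues}

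For lattices $\Lambda\subset L$ in $E^n$, let $K(L,\Lambda)$ be the group of $g\in G_n(E)$ with $gL=L$ and $(g-1)L\subset\Lambda$. Thus $K(\pi)=K(\oo^n,\Lambda_\pi)$, where $\Lambda_\pi$ consists of the vectors of $\oo^n$ whose $n_i$-th coordinate lies in $\p^{a_i}$ for $0\leq i<t$. By the theory of elementary divisors, the main results of \cite[Theorem 1.1 and Proposition 2.4]{aky22} give the following.

\begin{theorem}[Atobe, Kondo, Yasuda]\label{aky}
We have $a_0\geq\dots\geq a_{t-1}\geq 0$ and $\dim\pi^{K(\pi)}=1$. If the $\oo$-module $L/\Lambda$ has length less than $f(\pi)$, then $\pi^{K(L,\Lambda)}=0$.
\end{theorem}

In particular $a_i>0$ exactly when $i<r$.

For a lattice $\Lambda=\bigoplus_j\p^{b_j}\subset\oo^n$, let $M(\Lambda)=\{x\in G_n(E)\mid (x-1)\oo^n\subset\Lambda\}$. The map $x\mapsto L=x\oo^n$ is a bijection from $M(\Lambda)/K(\oo^n,\Lambda)$ to the set of lattices $L$ with $L+\Lambda=\oo^n$, and $x\Lambda=L\cap\Lambda$. Only surjectivity needs an argument. If $x\oo^n+\Lambda=\oo^n$, then the rows of $x$ with $b_j>0$ are independent modulo $\p$. So they are the corresponding rows of some $y\in G_n(\oo)$, and $xy^{-1}\in M(\Lambda)$.

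The formal power series in $X$
\[Z_\Lambda(s)=\sum_{x\in M(\Lambda)/K(\oo^n,\Lambda)}\nu(x)^{s+\frac{n-1}2}\,x\]
acts on $K(\oo^n,\Lambda)$-fixed vectors, and its constant term is the identity. For generic $\pi$ the next lemma is known \cite{ky12,hum21}. A similar comparison of degrees is used in \cite{aky22}.

\begin{lemma}\label{gj}
The series $Z_{\Lambda_\pi}(s)$ acts on the line $\pi^{K(\pi)}$ by $L(s,\pi)$.
\end{lemma}

\begin{proof}
Write $\Lambda_\pi=\w^b\oo^n$, so that $\sum b_j=f(\pi)$. Let $\phi$ be the characteristic function of $1+\w^bM_n(\oo)$, and let $c$ be the bi-$K(\pi)$-invariant matrix coefficient of $\pi$ with $c(1)=1$. If $K(\pi)$ is given volume one, the eigenvalue is the Godement-Jacquet integral $Z(s,\phi,c)$. By \cite[Theorem 3.3]{gj72}, the quotient $P(X)=Z(s,\phi,c)/L(s,\pi)$ is a Laurent polynomial, and
\[\epsilon(s,\pi,\psi)P(X)=Z(1-s,\hat\phi,\check c)/L(1-s,\widetilde\pi).\]
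The expansion at $X=0$ shows that $P\in 1+X\C[X]$. The Fourier transform $\hat\phi$ is supported on $M_n(\oo)\w^{-b}$, where the determinant has valuation at least $-f(\pi)$. So the right hand side lies in $X^{f(\pi)}\C[[X^{-1}]]$. As $\epsilon(s,\pi,\psi)$ is a non-zero multiple of $X^{f(\pi)}$, we get $P=1$.
\end{proof}

\subsection{Restriction to the mirabolic subgroup}

Let $Q\subset G_{n-1}$ be the block upper triangular subgroup of type $(m,k-1)$. Let $\Omega$ be the set of $\kappa\in G_{n-1}(\oo)$ such that the rows $n_1,\dots,n_{r-1}$ of $\kappa^{-1}$, truncated to their first $m$ entries, are independent modulo $\p$. There is no condition if $r\leq 1$. For $\kappa\in\Omega$ we can choose $y\in Q(\oo)$ such that $y^{-1}$ and $\kappa^{-1}$ have the same rows $n_1,\dots,n_{r-1}$. Then $\kappa^{-1}y\in K(\pi)$, so that
\begin{equation}\label{eq-omega}
\Omega\subset Q(\oo_E)K(\pi),\qquad \Omega\cap G_{n-1}(F)\subset Q(\oo_F)K(\pi).
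\end{equation}
The second inclusion holds because $y$ can be chosen over $\oo_F$ when $\kappa$ is. By the Iwasawa decomposition, $P_n(E)=U_n(E)Q(E)G_{n-1}(\oo)$. Hence the next theorem, with \eqref{eq-equiv} and \eqref{eq-omega}, gives the newform on all of $P_n(E)$.

\begin{theorem}\label{formula}
Let $v$ be a newform of $\pi$, and put $W^0=W_v$.
\begin{enumerate}
\item If $h\in G_k(E)$ and $\kappa\in G_{n-1}(\oo)\smallsetminus\Omega$, then $W^0(\diag(I_m,h)\kappa)=0$.
\item There is an unramified standard module $\pi_u$ of some $G_d(E)$ satisfying \eqref{eq-piu}. We have $d<k$ if $\pi$ is ramified, and $d=k$ otherwise.
\item The vector $W^0(1)=\pr_\pi(v)$ is a newform of $\pi^-$, in particular non-zero, and
\[W^0(\diag(I_m,h))=\nu(h)^{-m/2}\,\xi_{\pi_u}(h)\,W^0(1),\qquad h\in P_k(E).\]
\end{enumerate}
\end{theorem}

\begin{proof}
We combine the lattice form of Mackey theory used in \cite{aky22} with the recursion of \cite{shi76,miy14}. Put $\Lambda=\Lambda_\pi$. Then $\Lambda=\Lambda_1\oplus\Lambda_2$, with $\Lambda_1=\Lambda_{\pi^-}\subset E^m$ and $\Lambda_2=\oo^{k-1}\oplus\p^{a_0}$.

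For $x\in G_n(E)$, the vector $W^0(x)$ is fixed by $K(x\oo^n\cap E^m,x\Lambda\cap E^m)$. Indeed, extend an element $g$ of this group by the identity on a complement of $x\oo^n\cap E^m$ in $x\oo^n$. The result lies in $xK(\pi)x^{-1}$ and has the form $\left(\begin{smallmatrix} g&*\\0&I_k\end{smallmatrix}\right)$, so \eqref{eq-equiv} applies. By Theorem \ref{aky} for $\pi^-$,
\begin{equation}\label{eq-length}
W^0(x)\neq 0\ \Longrightarrow\ \operatorname{length}\bigl((x\oo^n\cap E^m)/(x\Lambda\cap E^m)\bigr)\geq f(\pi^-).
\end{equation}
The module in \eqref{eq-length} does not change if $x$ is multiplied on the left by $\diag(I_m,h)$. For $x=\kappa\in G_{n-1}(\oo)$, it is isomorphic to the image of $\kappa^{-1}\oo^m$ in $\oo^{n-1}/(\Lambda\cap E^{n-1})$. The latter module has length $f(\pi^-)$, and by Nakayama's lemma the image is all of it exactly when $\kappa\in\Omega$. This proves (1).

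Fix a newform $v^-$ of $\pi^-$. As $W^0(\diag(I_m,h))$ is fixed by $K(\pi^-)$, we can write
\[W^0(\diag(I_m,h))=\nu(h)^{-m/2}\xi(h)v^-,\qquad h\in G_k(E),\]
where $\xi$ is a right $K(\oo^k,\Lambda_2)$-invariant Whittaker function. By (1), \eqref{eq-omega} and Proposition \ref{kirillov}, the restriction of $\xi$ to $P_k(E)$ is not zero.

We now evaluate the identity $Z_\Lambda(s)W^0=L(s,\pi)W^0$ of Lemma \ref{gj} at $\diag(I_m,h)$. For a lattice $L$ with $L+\Lambda=\oo^n$, let $L_1=L\cap E^m$ and let $L_2$ be the projection of $L$ to $E^k$. Then $L_2+\Lambda_2=\oo^k$. By \eqref{eq-length}, the term indexed by $L$ vanishes unless $L_1+\Lambda_1=\oo^m$. So we may suppose that $L_1=x_1\oo^m$ and $L_2=x_2\oo^k$, with $x_i\in M(\Lambda_i)$. The lattices $L\subset\oo^n$ giving this pair are the $x\oo^n$ with $x=\left(\begin{smallmatrix} x_1&z\\0&x_2\end{smallmatrix}\right)$, where each column of $z$ runs over $\oo^m/L_1$. There are $\nu(x_1)^{-k}$ of them. The columns of $z$ can be taken in $\Lambda_1$, and then $x\in M(\Lambda)$. Moreover
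\[W^0(\diag(I_m,h)x)=\nu(x_1)^{\frac{k-1}2}\nu(hx_2)^{-\frac m2}\,\xi(hx_2)\,\pi^-(x_1)v^-.\]
Summing over $x_1$ and $x_2$, we obtain
\[(Z_{\Lambda_2}(s)\xi)(h)\cdot Z_{\Lambda_1}(s-\tfrac12)v^-=L(s,\pi)\,\xi(h)v^-.\]
By Lemma \ref{gj} for $\pi^-$, this says that
\begin{equation}\label{eq-eigen}
Z_{\Lambda_2}(s)\xi=\Bigl(\sum_{j\geq 0}c_jX^j\Bigr)\xi,\qquad\text{where}\quad \sum_{j\geq 0}c_jX^j=\frac{L(s,\pi)}{L(s-\frac12,\pi^-)}.
\end{equation}

Put $k'=k-1$ if $a_0>0$, and $k'=k$ if $a_0=0$. The cosets occurring in $Z_{\Lambda_2}(s)$ are represented by the upper triangular matrices $x$ with diagonal $\w^\eta$ and with $x_{ij}$ running over $\oo/\p^{\eta_i}$ for $i<j$. Here $\eta_i\geq0$, and $\eta_k=0$ if $k'=k-1$. Let $\mu$ be a partition with at most $k'$ parts. Then
\[\xi(\w^\mu x)=\psi\Bigl(\sum_i\w^{\mu_i-\mu_{i+1}-\eta_{i+1}}x_{i,i+1}\Bigr)\xi(\w^{\mu+\eta}).\]
For fixed $\eta$, the sum over $x$ vanishes unless $\mu_{i+1}+\eta_{i+1}\leq\mu_i$ for all $i$, that is, unless $(\mu+\eta)/\mu$ is a horizontal strip. In that case it is $q^{\sum(k-i)\eta_i}\xi(\w^{\mu+\eta})$, and we note that $q^{\sum(k-i)\eta_i}\nu(\w^\eta)^{(k-1)/2}=\delta_k^{-1/2}(\w^\eta)$.

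Define a linear form $\theta$ on the ring of symmetric polynomials in $k'$ variables by $\theta(s_\mu)=\delta_k^{-1/2}(\w^\mu)\xi(\w^\mu)$. It is not zero. By Pieri's rule, \eqref{eq-eigen} becomes
\[\theta(s_{(j)}s_\mu)=c_j\,\theta(s_\mu)\]
for all $j$ and $\mu$. The $s_{(j)}$ generate the ring. It follows that $\theta(1)=\xi(1)$ is non-zero and that $\theta/\theta(1)$ is a ring homomorphism, hence evaluation at a point $\gamma\in\C^{k'}$. In particular $\sum c_jX^j=\prod_i(1-\gamma_iX)^{-1}$. The non-zero $\gamma_i$ define $\pi_u$, and $\xi=\xi(1)\xi_{\pi_u}$ on $P_k(E)$. This gives (3) and $d\leq k'$. Finally, if $\pi$ is unramified then so is $\pi^-$, and comparing degrees in \eqref{eq-piu} gives $d=n-m=k$.
\end{proof}

By induction, $\Wh_\pi$ does not vanish on newforms. So $v_\pi$ is well defined, and $\pr_\pi(v_\pi)=v_{\pi^-}$.

\subsection{The characters of $\pi_u$}

Write $\pi=Z(\m)$ in the Zelevinsky classification. For an unramified character $\chi$ of $E^\times$, let $e_\pi(\chi)$ be the largest $j\geq0$ such that $\m$ contains segments $\Delta_1\supseteq\dots\supseteq\Delta_j\ni\chi$, counted with their multiplicities.

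\begin{proposition}\label{parameters}
The multiplicity of $\chi$ among the characters defining $\pi_u$ is
\[\max\bigl(0,\,e_\pi(\chi)-e_\pi(\nu\chi)\bigr).\]
\end{proposition}

\begin{proof}
We have $\pi^{(k)}=Z(\m^-)$, where $\m^-$ is obtained by removing the right end of each segment \cite[Theorem 8.1]{zel80}. Since $L$-factors are products over cuspidal lines, we may assume that $\m$ is supported on $\chi\nu^{\Z}$, which we identify with $\Z$. Let $\m^\sharp$ be the Zelevinsky dual of $\m$, that is, the multisegment of $\pi$ in the Langlands classification. Then $L(s,\pi)=\prod_{z\in\alpha(\m)}L(s+z,\chi)$, where $\alpha(\m)$ is the multiset of right ends of $\m^\sharp$ \cite[\S 3]{jac79}. With the notation $\m^{\rm ram}=((\m^\sharp)^-)^\sharp$ of \cite{aky22}, we have the equality of multisets
\[\alpha(\m)=\supp(\m)-\supp(\m^{\rm ram}).\]
We must compute $\alpha(\m)-\alpha(\m^-)$.

Let $\m_1$ consist of the segments of $\m$ that are maximal for inclusion, each taken once. Define $\m_2$ in the same way from $\m-\m_1$, and so on. Each layer $\m_j$ is a ladder $\sum_i[x_i,y_i]$, with $x_1>x_2>\cdots$ and $y_1>y_2>\cdots$. By \cite[Proposition 2.7 and Example 2.5 (2)]{aky22},
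\[\m^{\rm ram}=\sum_j\m_j^{\rm ram},\qquad \m_j^{\rm ram}=\sum_{i\geq 2}[x_{i-1}-1,y_i],\]
empty segments being omitted. Let $C_j\subset\Z$ be the union of the segments of $\m_j$, and $B_j$ the set of their left ends. We get $\alpha(\m)=\sum_j\alpha(\m_j)$ and
\[\alpha(\m_j)=[x_1,y_1]+\sum_{i\geq2}[x_i,\min(y_i,x_{i-1}-2)]=\{z\in C_j\mid z+1\notin B_j\}.\]

The layers of $\m^-$ are the $\m_j^-$. By the same formula, $z\in\alpha(\m_j^-)$ if and only if some segment of $\m_j$ contains both $z$ and $z+1$, and no segment of $\m_j$ of length at least two begins at $z+1$. The first condition prevents the singleton $[z+1,z+1]$ from belonging to $\m_j$. Hence $\alpha(\m_j^-)=\{z\mid z+1\in C_j\smallsetminus B_j\}$, and
\[\alpha(\m)-\alpha(\m^-)=\sum_j\{z\in C_j\mid z+1\notin C_j\}.\]
Each segment of $\m_{j+1}$ lies in a segment of $\m_j$, and removing a layer shortens a chain by at most one. So $z\in C_j$ if and only if $j\leq e_\pi(\chi\nu^z)$, and the proposition follows.
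\end{proof}

The following consequence takes the place of \cite[Proposition 7.1]{am17}.

\begin{corollary}\label{regular}
If $\widetilde\pi\simeq\pi^\sigma$, then the characters defining $\pi_u$ satisfy \eqref{eq-regular}. In particular $L(s,\pi_u,As)$ is holomorphic at $s=1$.
\end{corollary}

\begin{proof}
Unramified characters are fixed by $\sigma$, so $e_\pi(\chi^{-1})=e_\pi(\chi)$ for all $\chi$. If $\chi$ occurs in $\pi_u$, then $e_\pi(\chi)>e_\pi(\nu\chi)$. If $\nu^{-1}\chi^{-1}$ occurs, then $e_\pi(\nu\chi)>e_\pi(\chi)$. These cannot both hold.
\end{proof}

\section{Derivatives of distinguished representations}\label{sec-dist}

We begin with \cite[Propositions 11 and 12]{fli91}.

\begin{proposition}[Flicker]\label{flicker}
An irreducible distinguished representation $\pi$ of $G_n(E)$ satisfies $\dim\Hom_{G_n(F)}(\pi,1)=1$ and $\widetilde\pi\simeq\pi^\sigma$.
\end{proposition}

\subsection{Fourier coefficients of an invariant form}

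Let $n\geq2$, let $\Pi$ be a representation of $P_n(E)$, and let $\ell$ be a $P_n(F)$-invariant linear form on $\Pi$. Put
\[D\ell(v)=\int_{U_n(F)\backslash U_n(E)}\ell(\Pi(u)v)\psi^{-1}(u)\,du.\]
This is a stable integral, as in \cite{lm15}: it denotes the common value of the integrals over all large compact open subgroups. For relatively cuspidal representations, integrals of this kind appear in \cite{off11}.

\begin{lemma}\label{inversion}
The stable integral exists, and $D\ell$ is a $P_{n-1}(F)$-invariant form on $\Phi^-\Pi$. For $v\in\Pi_{\geq2}$,
\[\ell(v)=\frac1{\zeta_F(n-1)}\sum_{a\in\Z}q_F^{-a(n-2)}\int_{G_{n-1}(\oo_F)}D\ell\bigl(\Pi(\diag(I_{n-2},\w_F^a,1)\kappa)v\bigr)\,d\kappa.\]
\end{lemma}

\begin{proof}
View $\varphi_v(u)=\ell(\Pi(u)v)$ as a function on $(F\backslash E)^{n-1}=F^{n-1}$, equipped with the sup norm. It is invariant under a principal congruence subgroup of $G_{n-1}(F)$ fixing $v$, say of level $c\geq 1$. So $\varphi_v(u+u')=\varphi_v(u)$ whenever $\|u'\|\leq q_F^{-c}\|u\|$. In particular, outside the ball of radius $q_F^c$ it is invariant under $(\p_F^{-1})^{n-1}$, on which $\psi$ is non-trivial. Hence the integral stabilizes. Clearly $D\ell$ is $(U_n(E),\psi)$-equivariant. A change of variable gives $D\ell(\Pi(p)v)=\nu_F(p)D\ell(v)$ for $p\in P_{n-1}(F)$, which is the asserted invariance.

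If $v=\Pi(u')v'-v'$, then $\varphi_v(u)=\varphi_{v'}(u+u')-\varphi_{v'}(u)$ vanishes for large $u$. So $\varphi_v$ has compact support for all $v\in\Pi_{\geq2}$. For a row $y\in F^{n-1}$ put $\hat\varphi_v(y)=\int\varphi_v(u)\psi^{-1}(yu)\,du$. If $y$ is the last row of $h\in G_{n-1}(F)$, then $\hat\varphi_v(y)=\nu_F(h)^{-1}D\ell(\Pi(h)v)$. The formula is now the Fourier inversion formula $\varphi_v(0)=\int\hat\varphi_v(y)\,dy$, since the set $\|y\|=q_F^{-a}$ has volume $q_F^{-a(n-1)}/\zeta_F(n-1)$.
\end{proof}

For $1\leq j\leq n$ we put $\ell^{(j)}=D^{j-1}\ell$. This is a form on $(\Phi^-)^{j-1}\Pi$, and we also regard it as a form on $\Pi$.

\begin{corollary}\label{iterate}
\begin{enumerate}
\item Suppose that $\ell\neq0$, and let $j\leq n$ be the largest integer with $\ell^{(j)}\neq0$. Then $\ell^{(j)}$ descends to a $G_{n-j}(F)$-invariant form on $\nu^{1/2}\Pi^{(j)}$.
\item Let $n=m+k$ with $k\geq1$, and put $C_{n,k}=\prod_{i=m+1}^{n-1}\zeta_F(i)$. For $v\in\Pi_{\geq k}$,
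\[C_{n,k}\,\ell(v)=\int_{G_{n-1}(\oo_F)}\int_{N_{k-1}(F)\backslash G_{k-1}(F)}\ell^{(k)}\bigl(\Pi(\diag(I_m,h,1)\kappa)v\bigr)\nu_F(h)^m\,dh\,d\kappa.\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{inversion}, a form killed by $D$ vanishes on the second step of the filtration. This gives (1).

For (2), apply the lemma successively to $\Pi,\Phi^-\Pi,\dots,(\Phi^-)^{k-2}\Pi$. The compact variable introduced at each step commutes with the diagonal matrices introduced earlier, and is absorbed in $G_{n-1}(\oo_F)$. The $i$-th diagonal entry $\w_F^a$ appears after $n-1-i$ applications of $\Phi^-$, so its weight is $q_F^{-a(i-1)}q_F^{a(n-1-i)}=|\w_F^a|_F^{2i-n}$. For $i=m+l$ the exponent is $m-(k-2l)$. This is the exponent given by the Iwasawa decomposition of $\nu_F(h)^m\,dh$.
\end{proof}

\subsection{Exchanging rows and columns}

In this subsection $\pi$ is any representation of $G_n(E)$, $\ell$ is a $G_n(F)$-invariant form on it, and $n=m+k$ is any decomposition with $k\geq1$. We define $w$ and $Y$ as in the introduction. The form $\ell$ is also invariant for $\widetilde\pi$, and we write $\widetilde\ell^{(k)}$ for $D^{k-1}\ell$ computed with $(\widetilde\pi,\psi^{-1})$ in place of $(\pi,\psi)$.

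\begin{proposition}\label{exchange}
For all $v\in\pi$, we have $\displaystyle\widetilde\ell^{(k)}(v)=\int_{Y(E)}\ell^{(k)}(\pi(yw)v)\,dy$.
\end{proposition}

The integral over $Y$ is the one familiar from the functional equation of \cite{jps83}; for related transition maps, see \cite{lm20}. The two sides involve iterated stable integrals over different groups. We compare them on vectors for which every integrand has compact support. These are a variant of the vectors of Rodier \cite{rod75} and Howe.

Put $R=U_{m+2}\cdots U_n$, so that $\ell^{(k)}$ factors through $\pi_{R(E),\psi}$. Fix integers $N\geq1$ and $b$. Let $d_i=b$ for $i\leq m$ and $d_{m+a}=2a$ for $1\leq a\leq k$, and put
\[J_b=\{x\in G_n(E)\mid (x-1)_{ij}\in\w_F^{N(1+d_i-d_j)}\oo_E\ \text{ for all } i,j\}.\]
This is a diagonal conjugate of a principal congruence subgroup. The function $\psi_k(x)=\psi(\sum_{i=m+1}^{n-1}x_{i,i+1})$ is a character of $J_b$, since $(x-1)_{il}(x'-1)_{l,i+1}\in\oo_E$ for $x,x'\in J_b$ and $m<i<n$. It agrees with $\psi$ on $R(E)$. We call $v$ a \textit{$J_b$-vector} if $\pi(x)v=\psi_k(x)v$ for all $x\in J_b$.

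\begin{lemma}\label{howe}
If $v$ is a $J_b$-vector, then $\ell^{(k)}(v)=\vol(J_b\cap R(E))^{1/2}\,\ell(v)$.
\end{lemma}

\begin{proof}
Let $m+2\leq j\leq n$. Put $A=J_b\cap U_j(E)$, a lattice in $E^{j-1}$, and $\varphi(u)=\ell^{(n-j+1)}(\pi(u)v)$ for $u\in U_j(E)$. Then
\begin{equation}\label{eq-howe}
\varphi(u+u')=\psi(u'_{j-1})\varphi(u),\qquad u'\in A+F^{j-1}.
\end{equation}
We claim that $\varphi$ vanishes outside $A+F^{j-1}$. This gives $\ell^{(n-j+2)}(v)=\vol(A)^{1/2}\ell^{(n-j+1)}(v)$ for each $j$, and hence the lemma.

We have $A=\bigoplus_i\w_F^{c_i}\oo_E$ with $c_i=N(1+d_i-d_j)$. Let $y$ be a row in $\bigoplus_i\w_F^{-c_i}\oo_F$, and let $g\in G_{j-1}(F)$ be obtained by adding $y$ to the last row of the identity. As $-c_i=N(1+d_{j-1}-d_i)$, we have $g\in J_b$. Also $\psi_k(g)=1$ and $\nu_F(g)=1$. Thus $g$ fixes both $v$ and $\ell^{(n-j+1)}$, and
\[\varphi(u)=\varphi(gu)=\varphi(u+(yu)\mathbf e),\]
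where $\mathbf e$ is the last basis vector of $E^{j-1}$. Suppose that $u\notin A+F^{j-1}$. As $y$ varies, the images of $yu$ in $F\backslash E=F$ form an $\oo_F$-module which is not contained in $\oo_F$, and which therefore contains $\p_F^{-1}$. So we can choose $y$ with $yu\in\w_F^{-1}\oo_E+F$ and $\psi(yu)\neq1$. Since $c_{j-1}=-N$, we have $(yu)\mathbf e\in A+F^{j-1}$, and \eqref{eq-howe} forces $\varphi(u)=0$.
\end{proof}

\begin{lemma}\label{support}
For $v\in\pi$, the image of $\pi(y)v$ in $\pi_{R(E),\psi}$ is a compactly supported function of $y\in Y(E)$. If $v$ is a $J_b$-vector, it is supported on $J_b\cap Y(E)$.
\end{lemma}

\begin{proof}
This is the argument of \cite[\S 2.6]{jps83}. The group $Y(E)$ is abelian, with coordinates the rows $y_1,\dots,y_{k-1}\in E^m$ of its off-diagonal block. Suppose that $y_{a+1}=\dots=y_{k-1}=0$. For a column $x\in E^m$, let $u(x)\in U_{m+a+1}(E)$ be $x$ completed by zeros. Then $yu(x)y^{-1}$ lies in $R(E)$, and $\psi$ takes the value $\psi(y_ax)$ on it. So if the image of $\pi(y)v$ is non-zero, then $\psi(y_ax)=1$ whenever $u(x)$ fixes $v$. This confines $y_a$ to a compact set, under which $v$ has finitely many translates. Descending induction on $a$ gives the first assertion.

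A $J_b$-vector is fixed by $u(x)$ for $x\in\w_F^{N(b-2a-1)}\oo_E^m$. The condition then gives $y_a\in\w_F^{N(1+2a-b)}\oo_E^m$. Such a row defines an element of $J_b$ which fixes $v$, and the same induction gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exchange}]
Let $\iota(g)=w\,{}^tg^{-1}w$. Put $R'=\iota(R)=N_k\ltimes Y$, where $N_k$ sits in the lower right corner. We must show that the forms
\[\lambda_1(v)=\widetilde\ell^{(k)}(\pi(w)v),\qquad \lambda_2(v)=\int_{Y(E)}\ell^{(k)}(\pi(y)v)\,dy\]
are equal. The operator $\pi(w)$ is an isomorphism from $\pi\circ\iota$ to $\widetilde\pi$ which preserves $\ell$. So $\lambda_1$ is $D^{k-1}\ell$ computed with $(\pi\circ\iota,\psi^{-1})$, and it is $(R'(E),\psi_k)$-equivariant for $\pi$. The same equivariance holds for $\lambda_2$, because $N_k(E)\subset R(E)$ normalizes $Y(E)$ and preserves its measure.

Take $J=J_{2k}$. For this value of $b$, the off-diagonal entries of $R'$ are exactly those with $d_i<d_j$. Thus $J=(J\cap R'(E))J^-$, where $J^-$ is the intersection of $J$ with the opposite parabolic subgroup. The character $\psi_k$ is trivial on $J^-$, and $J^-\subset1+\w_F^NM_n(\oo_E)$ fixes a given vector $v$ once $N$ is large. The average of $\psi_k^{-1}(u)\pi(u)v$ over $J\cap R'(E)$ is then a $J$-vector, at which $\lambda_1$ and $\lambda_2$ take the same values as at $v$. So we may assume that $v$ is a $J$-vector.

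We have $\iota(J)=J_2$, and $\psi_k\circ\iota=\psi_k^{-1}$ on $J_2$. Lemma \ref{howe} for $(\pi\circ\iota,\psi^{-1})$ gives
\[\lambda_1(v)=\vol(J\cap R'(E))^{1/2}\,\ell(v),\]
while Lemmas \ref{support} and \ref{howe} give
\[\lambda_2(v)=\vol(J\cap Y(E))\vol(J\cap R(E))^{1/2}\,\ell(v).\]
Outside $N_k$, the entries of $R$ are the $(i,m+a+1)$ and those of $R'$ are the $(m+a,i)$, with $i\leq m$ and $1\leq a<k$. In $J$ these two entries range over fractional ideals inverse to each other. Hence $\vol(J\cap R'(E))=\vol(J\cap Y(E))^2\vol(J\cap R(E))$, and $\lambda_1(v)=\lambda_2(v)$.
\end{proof}

We record a change of variable. Let $T(v)\in\pi_{R(E),\psi}$ be the integral over $Y(E)$ of the image of $\pi(yw)v$, so that $\widetilde\ell^{(k)}=\ell^{(k)}\circ T$. For $g\in G_m(E)$ and $g'={}^tg^{-1}$, the map $y\mapsto g'^{-1}yg'$ multiplies the measure of $Y(E)$ by $\nu(g')^{k-1}$. Therefore
\begin{equation}\label{eq-T}
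\nu(g)^{-\frac{k-1}2}\,T(\widetilde\pi(g)v)=\nu(g')^{-\frac{k-1}2}\,\pi(g')T(v).
\end{equation}

\subsection{The highest derivative}

\begin{theorem}\label{derivative}
Let $\pi$ be an irreducible representation of $G_n(E)$ of level $k$, and let $\ell$ be a non-zero $G_n(F)$-invariant form on $\pi$. Then $\ell^{(k)}\neq0$, and $\ell$ does not vanish on $\pi_{\geq k}$. The representation $\pi^-$ is distinguished, and $\ell\mapsto\ell^{(k)}$ is an isomorphism
\[\Hom_{G_n(F)}(\pi,1)\simeq\Hom_{G_{n-k}(F)}(\pi^-,1).\]
\end{theorem}

\begin{proof}
Let $j$ be the largest integer with $\ell^{(j)}\neq0$. By Corollary \ref{iterate} (1), $\ell^{(j)}$ factors through $\pi^{(j)}$, so $j\leq k$. Suppose that $j<k$. Proposition \ref{exchange} for $j+1$ shows that $\widetilde\ell^{(j+1)}=0$. By Lemma \ref{inversion}, $\widetilde\ell^{(j)}$ factors through $(\widetilde\pi)^{(j)}$.

Let $\mathcal A$ and $\mathcal B$ be the spaces of functions on $G_{n-j}(E)$ of the form
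\[g\mapsto\nu(g)^{-\frac{j-1}2}\ell^{(j)}(\pi(g)v)\qquad\text{and}\qquad g\mapsto\nu(g)^{-\frac{j-1}2}\widetilde\ell^{(j)}(\widetilde\pi(g)v)\]
respectively. Under right translation, $\mathcal A$ is a non-zero quotient of $\nu^{1/2}\pi^{(j)}$, and $\mathcal B$ is a quotient of $\nu^{1/2}(\widetilde\pi)^{(j)}$. By Proposition \ref{exchange} and \eqref{eq-T} for $j$, composition with $g\mapsto{}^tg^{-1}$ maps $\mathcal B$ into $\mathcal A$. Exchanging $(\pi,\psi)$ and $(\widetilde\pi,\psi^{-1})$, we see that it also maps $\mathcal A$ into $\mathcal B$. Hence $\mathcal A\simeq\widetilde{\mathcal B}$, and any irreducible quotient of $\mathcal A$ contradicts Theorem \ref{chan}.

Thus $j=k$, and $\ell^{(k)}$ is a non-zero invariant form on $\pi^-$. The isomorphism follows from Proposition \ref{flicker}. If $\ell$ vanished on $\pi_{\geq k}$, then so would $\ell^{(k)}$. This is impossible, because $\pi_{\geq k}$ maps onto $\pi^-$.
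\end{proof}

This justifies the definition of the local period. Given $\ell_{\pi^-}$, let $\ell_\pi$ be the invariant form such that
\begin{equation}\label{eq-normal}
\ell_\pi^{(k)}=C_{n,k}\ \ell_{\pi^-}\circ\pr_\pi.
\end{equation}
It satisfies \eqref{eq-period} by Corollary \ref{iterate} (2) and Proposition \ref{kirillov}. By Theorem \ref{derivative}, no other invariant form does.

\section{Computation of the local period}\label{sec-test}

Throughout this section, $\pi$ is an irreducible distinguished representation of $G_n(E)$ of level $k$, and $m=n-k$.

\subsection{The value at the newform}

We have one step of an induction to prove.

\begin{theorem}\label{step}
We have $\ell_\pi(v_\pi)=c\,L(1,\pi_u,As)\,\ell_{\pi^-}(v_{\pi^-})$, where
\[c=\begin{cases}
\prod_{i=0}^{r-2}\zeta_F(n-1-i)/\zeta_F(m-i) &\text{for ramified $\pi$,}\\
1/\zeta_F(n) &\text{for unramified $\pi$.}
\end{cases}\]
\end{theorem}

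\begin{proof}
By Proposition \ref{flicker} and Corollary \ref{regular}, Section \ref{sec-asai} applies to $\tau=\pi_u$. Let $\chi_1,\dots,\chi_k$, $\rho$, $\Sigma$ and $\beta$ be as there. We first build an explicit $P_n(F)$-invariant form on a space containing the newform. We then show that it agrees with $\ell_\pi$, and finally we evaluate it.

Let $\Pi=\pi^{(k)}\times\Sigma$ be the mirabolic induced representation of \cite[\S 4.12]{bz77}. It consists of the smooth functions $\phi:P_n(E)\to\pi^-\otimes\Sigma$ such that
\[\phi\left(\begin{pmatrix} g&*\\0&h\end{pmatrix}p\right)=\nu(g)^{\frac{k-1}2}\nu(h)^{-\frac m2}\bigl(\pi^-(g)\otimes\Sigma(h)\bigr)\phi(p)\]
for $g\in G_m(E)$ and $h\in P_k(E)$. By \cite[Proposition 4.13]{bz77},
\begin{equation}\label{eq-leibniz}
\Pi^{(j)}=\pi^{(k)}\times\Sigma^{(j)}\ \text{ for } 1\leq j\leq k,\qquad \Pi^{(j)}=0\ \text{ for } j>k.
\end{equation}
Evaluating the elements of $\Sigma$ at the identity embeds $\Pi$ in $\I$. If $W$ is the image of $\phi$, then $\phi(p)$ is the function $h\mapsto\nu(h)^{m/2}W(\diag(I_m,h)p)$ on $P_k(E)$. By induction in stages, the image of $\Pi_{\geq k}=\pi^{(k)}\times\Sigma_{\geq k}$ is $\I_c$.

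For $\phi\in\Pi$, the function $p\mapsto(\ell_{\pi^-}\otimes\beta)(\phi(p))$ on $P_n(F)$ is invariant under the normal subgroup $U_n(F)$. It transforms on the left under $Q(F)$ by $\nu_F(g)^{k-1}\nu_F(h)^{-m}$, which is the modulus character of $Q(F)$. Therefore
\[\ell^*(\phi)=\int_{G_{n-1}(\oo_F)}(\ell_{\pi^-}\otimes\beta)(\phi(\kappa))\,d\kappa\]
is a $P_n(F)$-invariant form on $\Pi$. On $\I_c$ it is the right hand side of \eqref{eq-period}.

View both $\pi$ and $\Pi$ inside $\I$, and let $V=\pi\cap\Pi$. We claim that $\ell_\pi=\ell^*$ on $V$. If not, their difference is a non-zero $P_n(F)$-invariant form on $V/\I_c$, which is a submodule of $\Pi/\Pi_{\geq k}$. By Corollary \ref{iterate} (1) and \eqref{eq-leibniz}, there is an integer $j$ with $1\leq j<k$ such that $\pi^-\times\nu^{1/2}\rho^{(j)}$ has a distinguished irreducible subquotient. The cuspidal support of this subquotient is the sum of that of $\pi^-$ and of a multiset $\{\nu^{1/2}\chi_i\mid i\in A\}$, where $A\subset\{1,\dots,k\}$ has $k-j\geq 1$ elements. The subquotient and $\pi^-$ are both conjugate self-dual, by Proposition \ref{flicker} and Theorem \ref{derivative}. So this multiset is stable under inversion. Hence $\chi_i\chi_{i'}=\nu^{-1}$ for some $i,i'\in A$, contrary to \eqref{eq-regular}. The claim follows.

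By Theorem \ref{formula}, \eqref{eq-omega} and Lemma \ref{asai}, the newform $v_\pi$ belongs to $V$. The corresponding $\phi\in\Pi$ satisfies $\phi(1)=v_{\pi^-}\otimes\xi_{\pi_u}$ and vanishes on $G_{n-1}(\oo_E)\smallsetminus\Omega$. By the second inclusion in \eqref{eq-omega}, the integrand of $\ell^*(\phi)$ is constant on $\Omega\cap G_{n-1}(F)$. Thus
\[\ell_\pi(v_\pi)=\vol(\Omega\cap G_{n-1}(F))\ \beta(\xi_{\pi_u})\ \ell_{\pi^-}(v_{\pi^-}).\]

If $\pi$ is ramified, then $d<k$ and $\beta(\xi_{\pi_u})=L(1,\pi_u,As)$ by Lemma \ref{asai}. The volume is the proportion of independent $(r-1)$-tuples in $(\oo_F/\p_F)^{n-1}$ which stay independent after projection to the first $m$ coordinates. This is
\[\prod_{i=0}^{r-2}\frac{1-q_F^{i-m}}{1-q_F^{i-(n-1)}}=c.\]

If $\pi$ is unramified, then the volume is $1$ and $d=k$. By \eqref{eq-piu}, $\chi_1\cdots\chi_k$ is the central character of $\pi$ divided by that of $\nu^{-1/2}\pi^-$. Since $\pi$ and $\pi^-$ are distinguished, its value at $\w_F$ is $q_F^{-m}$. Lemma \ref{asai} gives $\beta(\xi_{\pi_u})=(1-q_F^{-n})L(1,\pi_u,As)$.
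\end{proof}

\begin{proof}[Proof of Theorem \ref{1}]
All the $\pi_i$ are distinguished by Theorem \ref{derivative}. So the values $L(1,(\pi_i)_u,As)$ are finite by Corollary \ref{regular}, and they are non-zero since $L$-factors have no zeros. Put $z(\pi)=\prod_{i=0}^{r-1}\zeta_F(n-i)$. Passing from $\pi$ to $\pi^-$ replaces $(n,r)$ by $(m,\max(r-1,0))$. Hence in both cases of Theorem \ref{step},
\[\frac{\ell_\pi(v_\pi)}{z(\pi)}=\frac{L(1,\pi_u,As)}{\zeta_F(n)}\cdot\frac{\ell_{\pi^-}(v_{\pi^-})}{z(\pi^-)}.\]
The formula follows by induction on $t$.
\end{proof}

\subsection{The functional equation}

It remains to compare the two normalizations of the invariant form.

\begin{proof}[Proof of Theorem \ref{2}]
Put $\pr'=\pr_\pi\circ\,T$, so that $\widetilde W_v(g)=\pr'(\widetilde\pi(g)v)$. The integrand defining $\widetilde W_v$ has compact support by Lemma \ref{support}. As in the proof of Proposition \ref{exchange}, $\pr'$ is $(R(E),\psi^{-1})$-equivariant for $\widetilde\pi$. Since $\widetilde\pi\simeq\pi^\sigma$ has level $k$, the map $\pr'$ factors through $(\widetilde\pi)^-$. By \eqref{eq-T} it induces a $G_m(E)$-homomorphism from $(\widetilde\pi)^-$ to $\widetilde{\pi^-}$.

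Proposition \ref{exchange} and \eqref{eq-normal} give
\[\widetilde\ell_\pi^{(k)}=C_{n,k}\ \ell_{\pi^-}\circ\pr'.\]
The left hand side is non-zero, by Theorem \ref{derivative} for $(\widetilde\pi,\psi^{-1})$. So $\pr'$ identifies the irreducible representations $(\widetilde\pi)^-$ and $\widetilde{\pi^-}$, as announced in the introduction. The displayed identity is then the condition \eqref{eq-normal} for $(\widetilde\pi,\psi^{-1})$, which characterizes $\ell'_\pi$. Hence $\ell'_\pi=\ell_\pi$.
\end{proof}

\end{document}
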